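# The nonlinear lower bound for the Dirichlet fractional Laplacian from the weak maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Constantin–Ignatova nonlinear lower bound for the spectral Dirichlet fractional Laplacian. It uses the weak maximum principle for $\lambda-\Delta$ and no estimate of the Dirichlet heat kernel. The resulting inequality is stronger than the original: it holds on every bounded open set, it has no threshold near the boundary, and its constant is explicit and depends only on the order of the operator. An independent final section gives a short proof of the two commutator theorems of the same paper.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be bounded and open. Let $A=-\Delta$ be the Dirichlet Laplacian, with form domain $H_0^1(\Omega)$, orthonormal eigenfunctions $w_j$ and eigenvalues $\lambda_j>0$. Its powers $A^\alpha=\Lambda_D^{2\alpha}$ are defined by $A^\alpha w_j=\lambda_j^\alpha w_j$. Functions are real valued, and $\partial=e\cdot\nabla$ for a fixed unit vector $e$. We study

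$$
D(f)=f\,A^\alpha f-\tfrac12A^\alpha(f^2),\qquad f\in L^\infty(\Omega)\cap\operatorname{Dom}(A^\alpha).
$$

To avoid any assumption on $f^2$, for $g\in L^2(\Omega)$ we read $A^\alpha g$ as the distribution $\varphi\mapsto\int_\Omega gA^\alpha\varphi$, $\varphi\in C_c^\infty(\Omega)$. This is the usual function when $g\in\operatorname{Dom}(A^\alpha)$.

### Known results

In the absence of a boundary, Córdoba and Córdoba [CC] proved that $D(f)\ge0$, and Constantin and Vicol [CV] proved a superquadratic lower bound when $f$ is the derivative of a bounded function. Constantin and Ignatova obtained the Dirichlet version.

**Theorem** ([CI1, Theorem 1]). *Let $\partial\Omega$ be smooth and $0\le\alpha<1$. There are $c,C>0$, depending on $\Omega$ and $\alpha$, such that if $f\in L^\infty\cap\operatorname{Dom}(A^\alpha)$ and $f=\partial q$ with $q\in L^\infty$, then*

$$
D(f)\ge c\,\|q\|_\infty^{-2\alpha}\,|f_d|^{2+2\alpha}. \tag{1}
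$$

*Here $f_d(x)=f(x)$ if $|f(x)|\ge C\|q\|_\infty\max\{1/\operatorname{diam}\Omega,\ 1/\operatorname{dist}(x,\partial\Omega)\}$, and $f_d(x)=0$ otherwise.*

Their proof rests on the estimates of Davies and Q. S. Zhang for the Dirichlet heat kernel, namely two-sided bounds up to the boundary and a gradient bound, together with $w_1\asymp\operatorname{dist}(\cdot,\partial\Omega)$. The same tools are used in [CI2] to prove localized variants and the inequality $D(f)\ge cf^2\operatorname{dist}(\cdot,\partial\Omega)^{-2\alpha}$. On smooth domains, this last inequality can be combined with (1) to remove the threshold, with a constant that depends on $\Omega$.

The shortest related argument that I know is Caselli's [Ca], for smooth functions on the torus and $\alpha=\frac12$. From an extension identity of Caselli and Gennaioli [CG] and Jensen's inequality, he derives $D(f)\ge|f-e^{-z\sqrt{-\Delta}}f|^2/(2z)$. He then bounds $e^{-z\sqrt{-\Delta}}\partial q$ by commuting the derivative with the semigroup and using the explicit Poisson kernel. That step is not available in a domain.

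### What is new

**Theorem 1.** *Let $\Omega\subset\mathbb R^d$ be any bounded open set and let $0\le\alpha<1$. Let $f\in L^\infty(\Omega)\cap\operatorname{Dom}(A^\alpha)$ satisfy $f=\partial q$ in the sense of distributions in $\Omega$, where $0\ne q\in L^\infty(\Omega)$. Then $D(f)\in L^1(\Omega)$ and*

$$
D(f)\ge c_\alpha\,\|q\|_\infty^{-2\alpha}\,|f|^{2+2\alpha},
\qquad
c_\alpha=\frac{\sin\pi\alpha}{\pi\alpha}\cdot\frac{4^{-\alpha}}{(2\alpha+1)(2\alpha+2)}, \tag{2}
$$

*with $c_0=\frac12$. In particular, $c_{1/2}=1/(6\pi)$.*

Since $|f_d|\le|f|$, Theorem 1 contains (1). Under these hypotheses, the two sides of (1) and (2) are defined almost everywhere, and the inequalities are meant in that sense. They hold everywhere when both sides are continuous. The remark in Section 2 gives a version at individual points without any continuity assumption.

The main contribution is the proof, which has two ideas.

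1. We keep the boundary loss term that [CI1] discards. It completes a square, so no lower bound for a kernel is needed. This step is in the same spirit as Caselli's inequality, but needs no extension identity.
2. We use the resolvent in place of the heat semigroup, through Balakrishnan's classical formula [Ba]. The whole-space solution plus a constant is then a barrier, so no gradient bound for a Dirichlet kernel is needed.

## 2. Proof of Theorem 1

For $\lambda>0$ put $R_\lambda=\lambda(\lambda+A)^{-1}$. Thus $u=R_\lambda g$ is the solution in $H_0^1(\Omega)$ of $(\lambda-\Delta)u=\lambda g$. We use the weak maximum principle in the following form.

> **(MP)** Let $g\in L^2(\Omega)$, and let $v\in H^1(\Omega)$ with $\Delta v\in L^2(\Omega)$. If $v\ge0$ and $(\lambda-\Delta)v\ge\lambda g$, then $R_\lambda g\le v$.

Indeed, $w=(R_\lambda g-v)_+$ lies in $H_0^1$, because $R_\lambda g\in H_0^1$ and $v\ge0$. Testing $(\lambda-\Delta)(R_\lambda g-v)\le0$ against $w$ gives $\int(\lambda w^2+|\nabla w|^2)\le0$, so $w=0$.

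**Lemma.** *Let $f,q$ be as in Theorem 1 and put $M=\|q\|_\infty$. For every $\lambda>0$,*

$$
\text{(a)}\quad (R_\lambda f)^2\le R_\lambda(f^2),
\qquad\qquad
\text{(b)}\quad |R_\lambda f|\le2M\sqrt\lambda .
$$

*Proof.* (a) For each constant $k$ we have $2kf-f^2\le k^2$. By (MP) with $v=k^2$,

$$
2kR_\lambda f-R_\lambda(f^2)\le k^2 .
$$

For almost every $x$ this holds for all rational $k$. Let $k\to R_\lambda f(x)$.

(b) Extend $q$ by zero to $\mathbb R^d$. With the Gaussian $G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$, set

$$
v=\lambda\int_0^\infty e^{-\lambda t}\,(\partial G_t)*q\;dt,
\qquad\text{so that}\qquad
\widehat v(\xi)=\frac{i\lambda\,(e\cdot\xi)}{\lambda+|\xi|^2}\,\widehat q(\xi).
$$

Since $q\in L^2(\mathbb R^d)$, the second formula shows that $v\in H^1(\mathbb R^d)$ and that $(\lambda-\Delta)v=\lambda\partial q$, which equals $\lambda f$ in $\Omega$. Since $\|\partial G_t\|_{L^1}=(\pi t)^{-1/2}$, the first formula gives

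$$
|v|\le\lambda M\int_0^\infty e^{-\lambda t}(\pi t)^{-1/2}\,dt=M\sqrt\lambda .
$$

The functions $M\sqrt\lambda\pm v$ are therefore nonnegative, and $(\lambda-\Delta)(M\sqrt\lambda\pm v)\ge\pm\lambda f$ in $\Omega$. By (MP),

$$
\pm R_\lambda f\le M\sqrt\lambda\pm v\le2M\sqrt\lambda. \qquad\square
$$

*Proof of Theorem 1.* If $\alpha=0$, then $D(f)=\frac12f^2$. Let $0<\alpha<1$, put $\kappa=\pi^{-1}\sin\pi\alpha$, and define

$$
A_Ng=\kappa\int_0^N(g-R_\lambda g)\,\lambda^{\alpha-1}\,d\lambda ,\qquad g\in L^2(\Omega),
$$

as an $L^2$-valued integral. The operator $A_N$ multiplies $w_j$ by $\kappa\int_0^N\frac{\lambda_j}{\lambda+\lambda_j}\lambda^{\alpha-1}d\lambda$. By Euler's beta integral, this number increases to $\lambda_j^\alpha$ as $N\to\infty$. Hence $A_Ng\to A^\alpha g$ in $L^2$ for $g\in\operatorname{Dom}(A^\alpha)$. By symmetry of $A_N$, the convergence holds in distributions for every $g\in L^2$. So $D(f)$ is the distributional limit of

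$$
D_N:=fA_Nf-\tfrac12A_N(f^2)
=\frac\kappa2\int_0^N\big[f^2-2fR_\lambda f+R_\lambda(f^2)\big]\,\lambda^{\alpha-1}\,d\lambda. \tag{3}
$$

By part (a) of the Lemma and then part (b),

$$
f^2-2fR_\lambda f+R_\lambda(f^2)\ \ge\ (f-R_\lambda f)^2\ \ge\ \big(|f|-2M\sqrt\lambda\big)_+^2 . \tag{4}
$$

In particular, $D_N$ is nonnegative and increases with $N$. By (MP) we have $R_\lambda1\le1$, so $A_N1\ge0$ and

$$
\int_\Omega D_N=\int_\Omega fA_Nf-\frac12\int_\Omega f^2A_N1\le\int_\Omega fA^\alpha f<\infty .
$$

By monotone convergence, $D_N$ converges almost everywhere and in $L^1$, necessarily to $D(f)$. Insert (4) into (3) and, where $f\ne0$, substitute $2M\sqrt\lambda=r|f|$:

$$
D(f)\ge\frac\kappa2\int_0^\infty\big(|f|-2M\sqrt\lambda\big)_+^2\,\lambda^{\alpha-1}\,d\lambda
=\kappa\,\frac{|f|^{2+2\alpha}}{(2M)^{2\alpha}}\int_0^1(1-r)^2r^{2\alpha-1}\,dr .
$$

The last integral equals $1/[\alpha(2\alpha+1)(2\alpha+2)]$, which gives (2). $\square$

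**Remark (individual points).** Let $0<\alpha<1$, fix a bounded Borel representative of $f$, and write $P_t=e^{-tA}$. As in [CI1], one can assign point values by

$$
A^\alpha g(x)=\gamma\lim_{\varepsilon\to0}\int_\varepsilon^\infty\big(g(x)-P_tg(x)\big)\,t^{-1-\alpha}\,dt,
\qquad \gamma=\frac{\alpha}{\Gamma(1-\alpha)}=\kappa\,\Gamma(1+\alpha).
$$

Then (2) holds at *every* $x$ at which these limits exist for $g=f$ and $g=f^2$.

To see this, note that for bounded $g$ the functions $P_tg$ and $R_\lambda g=\int_0^\infty\lambda e^{-\lambda t}P_tg\,dt$ are continuous in $\Omega$. So the Lemma and (4) hold at every point. The function $V_t=f^2-2fP_tf+P_t(f^2)$ is nonnegative by Cauchy–Schwarz. Tonelli's theorem applied to (3) gives

$$
\lim_{N\to\infty}D_N(x)=\frac\gamma2\int_0^\infty V_t(x)\,t^{-1-\alpha}\,dt=f(x)A^\alpha f(x)-\tfrac12A^\alpha(f^2)(x),
$$

and the last display of the proof applies at $x$.

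## 3. The commutator estimates

This section is independent of Theorem 1. The two commutator theorems of [CI1] are proved there using trace theory and $H^2$ estimates on the cylinder $\Omega\times(0,\infty)$. We derive both from the classical integral solution of the Sylvester equation $\Lambda X+X\Lambda=K$, which goes back to Heinz (see [BR]).

Assume now that $\partial\Omega$ is smooth, as in [CI1]. Write $\Lambda=A^{1/2}$ and $\|f\|_{s,D}=\|\Lambda^sf\|_{L^2}$. Let $B=W^{2,d}(\Omega)\cap W^{1,\infty}(\Omega)$ if $d\ge3$, and $B=W^{2,p}(\Omega)$ with a fixed $p>2$ if $d=2$.

**Theorem 2** ([CI1, Theorems 2 and 3]). *There is a constant $C$, depending only on $\Omega$ (and on $p$ if $d=2$), such that:*

1. *If $a\in B$ and $f\in\operatorname{Dom}(\Lambda^{1/2})$, then $\|[a,\Lambda]f\|_{1/2,D}\le C\|a\|_B\|f\|_{1/2,D}$.*
2. *If $a\in B^d$ is tangent to $\partial\Omega$ and $f\in\operatorname{Dom}(\Lambda^{3/2})$, then $\|[a\cdot\nabla,\Lambda]f\|_{1/2,D}\le C\|a\|_B\|f\|_{3/2,D}$.*

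*Proof.* Take $(T,m)=(a,1)$ in the first case and $(T,m)=(a\cdot\nabla,2)$ in the second. Let $E\subset H^2\cap H_0^1$ be the space of finite linear combinations of eigenfunctions.

For $h\in E$ we have $Th\in H_0^1$. This is because $a$ is Lipschitz and, in the second case, the trace of $\nabla h$ is normal to $\partial\Omega$. By the Leibniz rule, $Kh:=\Delta(Th)-T\Delta h$ equals, in the two cases,

$$
h\,\Delta a+2\nabla a\cdot\nabla h
\qquad\text{and}\qquad
\Delta a\cdot\nabla h+2\sum_{i,k}\partial_ia_k\,\partial_i\partial_kh .
$$

The Hölder and Sobolev inequalities, with the standard bound $\|h\|_{H^m}\le C\|h\|_{m,D}$ for $m=1,2$, give

$$
\|Kh\|_{L^2}\le C\|a\|_B\|h\|_{m,D}. \tag{5}
$$

In particular $\Delta(Th)\in L^2$. Hence $Th\in\operatorname{Dom}(A)$, and $K=TA-AT$ on $E$. With $\mu_j=\sqrt{\lambda_j}$, it follows that

$$
\langle[T,\Lambda]w_j,w_k\rangle=(\mu_j-\mu_k)\langle Tw_j,w_k\rangle=\frac{\langle Kw_j,w_k\rangle}{\mu_j+\mu_k}.
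$$

By bilinearity, for $f,g\in E$,

$$
\langle[T,\Lambda]f,g\rangle=\int_0^\infty\langle Ke^{-z\Lambda}f,\,e^{-z\Lambda}g\rangle\,dz .
$$

Expanding in eigenfunctions shows that $\int_0^\infty\|e^{-z\Lambda}h\|_{r,D}^2\,dz=\frac12\|h\|_{r-1/2,D}^2$. So (5) and Cauchy–Schwarz give

$$
|\langle[T,\Lambda]f,g\rangle|\le\tfrac12C\|a\|_B\,\|f\|_{m-1/2,D}\,\|g\|_{-1/2,D}.
$$

Taking the supremum over $g\in E$ with $\|g\|_{-1/2,D}=1$ proves both estimates for $f\in E$.

Finally, $E$ is dense in $\operatorname{Dom}(\Lambda^{m-1/2})$, and both $T\Lambda$ and $\Lambda T$ are continuous from $\operatorname{Dom}(\Lambda^{m-1})$ to $H^{-1}(\Omega)$. The estimates therefore extend to all $f\in\operatorname{Dom}(\Lambda^{m-1/2})$. $\square$
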